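\documentclass{amsart}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[A Short Proof of the Moment Lower Bound for the LCS]
{A Short Proof of the Lower Bound on the Central Moments of the
Length of the Longest Common Subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{60K35; 60C05; 05A05}
\keywords{Longest common subsequence, central moments, covariance, path crossing.}

\begin{abstract}
Houdr\'e and Ma proved that, when one letter is overwhelmingly likely, the
$r$-th central moment, $1\le r<+\infty$, of the length of the longest common
subsequences of two independent random words of size $n$ is at least of order
$n^{r/2}$. We give a short elementary proof, in which the covariance between
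this length and the number of rare letters is estimated by deleting one letter.
It suffices that the rare letters have total probability in $(0,10^{-3}]$,
whatever the size of the alphabet.
\end{abstract}

\maketitle

\section{Introduction and statements of results}

Let $X_1,X_2,\dots,Y_1,Y_2,\dots$ be independent random letters of an alphabet
$\{\alpha_1,\dots,\alpha_m\}$, $m\ge2$, each equal to $\alpha_j$ with
probability $p_j$. For two words $x$ and $y$, write $L(x;y)$ for the greatest
length of a word which is a subsequence of both. We are interested in
\[
LC_n:=L(X_1\cdots X_n;Y_1\cdots Y_n)
\qquad\text{and}\qquad
\mathbb{M}_r(LC_n):=\E|LC_n-\E LC_n|^r .
\]

Chv\'atal and Sankoff \cite{CS} showed that $\E LC_n/n$ converges, and
Steele \cite{St} that the variance is at most linear. Steele's bound is the
only outside result that we use, so we recall it. The Efron--Stein inequality,
in the form proved in \cite{St}, says that a square-integrable function $S$ of
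finitely many iid variables satisfies $\Var S\le\frac12\sum_i\E(S-S_i)^2$,
where $S_i$ is obtained by resampling the $i$-th variable independently.
Resampling one of our $2n$ letters alters it with probability $1-\sum_jp_j^2$,
and changes $LC_n$ by at most one. Hence
\begin{equation}\label{steele}
\Var LC_n\le n\Big(1-\sum_{j=1}^m p_j^2\Big).
\end{equation}

A linear lower bound was obtained by Lember and Matzinger \cite{LM} for
strongly biased binary words. Houdr\'e and Ma \cite[Theorem~1.1]{HM} extended
it to all finite alphabets and all $r\ge1$. They proved that
$\mathbb{M}_r(LC_n)\ge Cn^{r/2}$ for all $n\ge1$, with $C>0$ independent of $n$,
provided that for some $j_0$,
\begin{equation}\label{HMhyp}
0<\max_{j\ne j_0}p_j\le\min\Big(\frac{K_m}{4e^5m},\frac{K_m}{2m^2}\Big),
\qquad K_m=\min\Big(\frac{e^{-67}}{1600},\frac1{800m}\Big).
\end{equation}
(The strict inequality is implicit in \cite{HM}; if it fails, then $LC_n=n$.)
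They also gave an upper bound of order $n^{r/2}$ for every law of the letters.
Since \eqref{HMhyp} forces $0<1-p_{j_0}<10^{-32}$, their lower bound is
contained in the following statement.

\begin{theorem}\label{main}
Let $1\le r<+\infty$, and assume that for some $j_0$ the number $q:=1-p_{j_0}$
satisfies $0<q\le10^{-3}$. Then, for all $n\ge1$,
\begin{equation}\label{mainbound}
\mathbb{M}_r(LC_n)\ge\left(\frac{nq}{25\sqrt{2+6nq}}\right)^{r}
\ge\Big(\frac{q}{36}\Big)^{r}n^{r/2}.
\end{equation}
\end{theorem}

The proofs in \cite{LM} and \cite{HM} have two parts. The harder part shows
that, for all but an exponentially unlikely set of words, turning a random rare
letter into the dominant one tends to increase $LC_n$. To find letters whose
change yields a gain, optimal alignments are cut into cells, and some of the
cells are broken up. The other part converts this drift into a moment bound,
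through a coupling and a reversed Lipschitz condition. The conversion was put
in a general form in \cite{LMT} and \cite{GHL}, and Deslandes and Houdr\'e
\cite{DH} shortened it, for the variance, by means of general lower variance
bounds. To our knowledge, for the present model, these later treatments all
take the harder part as an input.

We keep from \cite{LM} and \cite{HM} the idea that the number of rare letters
drives the fluctuations, and our reduction to the mean effect of a single letter
is in the spirit of \cite{DH}. The simplification is that no gain has to be
located. We \emph{delete} a letter instead of changing it. What remains is again
an iid word, and a path-crossing argument shows that a deletion costs on average
at least about $1/2$. Deleting a rare letter costs on average at most $1/4$,
because few rare letters are aligned. The gap between these two costs gives the
theorem. Path crossing is a classical device, in sequence comparison \cite{AALM}
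and in first passage percolation \cite{AW}. The scarcity of aligned rare letters
is also a step in \cite{LM} and in \cite[Lemma~3.5]{HM}; we need it only in
expectation, and prove it by a weighted form of their union bound. Insertion of
letters, the reverse of our operation, is used in \cite{BM}, \cite{HL} and
\cite{DH} for a model in which one letter is absent from one of the words.

Section~\ref{sec2} deduces Theorem~\ref{main} from a covariance estimate,
Theorem~\ref{cov}, and Section~\ref{sec3} proves that estimate.

\section{Proof of Theorem~\ref{main}}\label{sec2}

Put $p=p_{j_0}=1-q$, and call a letter \emph{rare} if it differs from
$\alpha_{j_0}$. Let $\xi_i$ be the indicator that $X_i$ is rare, and let
$N=\xi_1+\dots+\xi_n$. The length $LC_n$ fluctuates because it is correlated
with the binomial variable $N$.

\begin{theorem}\label{cov}
If $0<q\le10^{-3}$, then $\Cov(LC_n,N)\le-nq/5$ for all $n\ge1$.
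\end{theorem}

Granting this, set $W=LC_n-\E LC_n$ and $T=N-nq$. By \eqref{steele},
$\E W^2\le n(1-p^2)\le2nq$, while
\[
\E T^4=n\,\E(\xi_1-q)^4+3n(n-1)p^2q^2\le nq+3n^2q^2 .
\]
Two applications of the Cauchy--Schwarz inequality give
\begin{align*}
\Big(\frac{nq}5\Big)^2\le(\E|WT|)^2
&\le\E|W|\;\E(|W|T^2)\\
&\le\E|W|\,\sqrt{\E W^2\;\E T^4}
\le\E|W|\;nq\sqrt{2+6nq}.
\end{align*}
This is the first inequality in \eqref{mainbound} for $r=1$, and
$\E|W|^r\ge(\E|W|)^r$ extends it to all $r\ge1$. The second inequality holds
because $2+6nq\le2.006\,n$ and $25\sqrt{2.006}<36$. \qed

\begin{remark}
Since $\Cov(LC_n,N)^2\le nq\Var LC_n$, we also obtain
\[
\frac{nq}{25}\le\Var LC_n\le2nq .
\]
So for $q\le10^{-3}$ the variance is determined up to absolute constants,
uniformly in $n$, in $m$ and in the law of the letters.
\end{remark}

\section{Proof of Theorem~\ref{cov}}\label{sec3}

\subsection{Description of alignments}

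A \emph{chain} of size $|c|=k\ge0$ is a sequence
$c=((i_1,j_1),\dots,(i_k,j_k))$ in $\{1,\dots,n\}^2$ which is strictly
increasing in both coordinates. It is an \emph{alignment} if $X_{i_s}=Y_{j_s}$
for all $s$, and a \emph{rare alignment} if moreover all these letters are rare.

Let $A$ be an alignment of the maximal size $LC_n$, say the lexicographically
first one. Let $R$ be the rare alignment formed by those pairs of $A$ which carry
a rare letter. Finally, put $LC_0=0$ and
\[
a_n=\E LC_n,\qquad b_n=\E L(X_1\cdots X_{n-1};Y_1\cdots Y_n).
\]

\subsection{The effect of deleting a letter}

The two lemmas of this subsection hold for every value of $q$.

\begin{lemma}\label{delete}
$\Cov(LC_n,N)\le\E|R|-nq\,(a_n-b_n)$.
\end{lemma}

\begin{proof}
Let $L_i=L(X_1\cdots X_{i-1}X_{i+1}\cdots X_n;Y_1\cdots Y_n)$. This variable has
mean $b_n$ and is independent of $\xi_i$. Deleting $X_i$ destroys one pair of $A$
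if $A$ uses $X_i$, and none otherwise, so
\[
LC_n\le L_i+\mathbf{1}_{\{A\text{ uses }X_i\}} .
\]
Multiply by $\xi_i$, sum over $i$ and take expectations. This gives
$\E(N\,LC_n)\le nq\,b_n+\E|R|$. Now subtract $\E N\,\E LC_n=nq\,a_n$.
\end{proof}

\begin{lemma}\label{cross}
$a_n-b_n\ge p^2/2$.
\end{lemma}

\begin{proof}
Consider paths in $\{0,\dots,n\}^2$ with steps $(1,0)$, $(0,1)$ and $(1,1)$. Give
the diagonal step ending at $(i,j)$ the weight $\mathbf{1}_{\{X_i=Y_j\}}$, and
give the other steps weight zero. The greatest weight of a path from $(i,j)$ to
$(i',j')$ is then $L(X_{i+1}\cdots X_{i'};Y_{j+1}\cdots Y_{j'})$.

Take a heaviest path from $(0,0)$ to $(n,n-1)$ and a heaviest path from $(1,0)$
to $(n,n)$, drawn as polygonal lines. The first is weakly to the left of the
second on the line $x+y=1$, and weakly to its right on the line $x+y=2n-1$, so
they meet. As distinct steps can only meet at their endpoints, the paths share a
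vertex. Exchanging their portions after this vertex preserves the total weight,
and produces a path from $(0,0)$ to $(n,n)$ and a path from $(1,0)$ to $(n,n-1)$.
Therefore
\begin{multline*}
L(X_1\cdots X_n;Y_1\cdots Y_{n-1})+L(X_2\cdots X_n;Y_1\cdots Y_n)\\
\le LC_n+L(X_2\cdots X_n;Y_1\cdots Y_{n-1}).
\end{multline*}
All the letters have the same law, so taking expectations yields
$2b_n\le a_n+a_{n-1}$. Also $LC_n\ge LC_{n-1}+\mathbf{1}_{\{X_n=Y_n\}}$, whence
\begin{equation}\label{increment}
a_n\ge a_{n-1}+p^2 .
\end{equation}
Together these give $2b_n\le2a_n-p^2$.
\end{proof}

\subsection{Few rare letters are aligned}

\begin{lemma}\label{rare}
If $q\le10^{-3}$, then $\E|R|\le nq/4$.
\end{lemma}

\begin{proof}
For a chain $c$ of size $k$, put $i_0=j_0=0$ and
\[
v_s=(i_s-j_s)-(i_{s-1}-j_{s-1}),\qquad w(c)=\sum_{s=1}^k|v_s| .
\]
Thus $w(c)$ is the total variation of $s\mapsto i_s-j_s$. This sequence is the
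difference of $i_s-s$ and $j_s-s$, which are both nondecreasing with values in
$[0,n-k]$. Hence $w(c)\le2(n-k)$. By the triangle inequality, removing pairs from
a chain cannot increase $w$, so $w(R)\le w(A)\le2(n-LC_n)$. Since $a_n\ge np^2$
by \eqref{increment},
\begin{equation}\label{variation}
\E w(R)\le2n(1-p^2)\le4nq .
\end{equation}

Now let
\[
Z=\sum_{c\text{ rare alignment}}e^{2|c|-w(c)/16},
\]
the empty alignment being included. A given chain of size $k$ involves $2k$
independent letters, so it is a rare alignment with probability at most $q^{2k}$.
It is determined by the set $\{i_1,\dots,i_k\}$ and the integers $v_1,\dots,v_k$.
As $\sum_{v\in\mathbb{Z}}e^{-|v|/16}=1+2/(e^{1/16}-1)\le33$, we get
\begin{equation}\label{partition}
\E Z\le\sum_{k=0}^n\binom nk(33e^2q^2)^k=(1+33e^2q^2)^n\le e^{nq/4},
\end{equation}
where the last step uses $33e^2<250$ and $q\le10^{-3}$.

One of the terms of $Z$ comes from $R$, so $2|R|\le w(R)/16+\log Z$. By Jensen's
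inequality, \eqref{variation} and \eqref{partition},
\[
2\,\E|R|\le\frac{\E w(R)}{16}+\log\E Z\le\frac{nq}4+\frac{nq}4 .\qedhere
\]
\end{proof}

Since $p\ge0.999$, Lemmas~\ref{delete}--\ref{rare} give
\[
\Cov(LC_n,N)\le nq\Big(\frac14-\frac{p^2}2\Big)\le-\frac{nq}5 ,
\]
and Theorem~\ref{cov} is proved. \qed

\begin{remark}
The dominant letter need not have probability close to one. Suppose only that
$0<\max_{j\ne j_0}p_j\le p^4/1000$. A chain of size $k$ is then a rare alignment
with probability $(\sum_{j\ne j_0}p_j^2)^k\le(qp^4/1000)^k$. Replace $1/16$ by
$p^2/16$ in the definition of $Z$, and accordingly $33$ by $33/p^2$. The proof of
Lemma~\ref{rare} now gives $\E|R|\le nqp^2/4$, so that
$\Cov(LC_n,N)\le-nqp^2/4$. As in Section~\ref{sec2}, for all $n\ge1$ and $r\ge1$,
\[
\mathbb{M}_r(LC_n)\ge\left(\frac{p^4\,nq}{16\sqrt{2+6nq}}\right)^r .
\]
The method does not reach uniformly distributed letters, for which
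$\Cov(LC_n,N)=0$ by symmetry.
\end{remark}

\end{document}
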